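# Asymmetric Convex Intersection Testing Without Polarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barba and Mulzer showed that one can decide in deterministic $O(d^{O(d)}(n+m))$ time whether the convex hull of $n$ points in $\mathbb R^d$ meets the intersection of $m$ halfspaces. We give a short, self-contained proof. We minimize $\|x-y\|^2+\delta\|x\|^2$, with $x$ in the hull and $y$ in the intersection, by one run of Clarkson's algorithm on the points and halfspaces together. The proof uses no polarity, no linear programming subroutine, and no general position assumption.

## 1. Introduction

Let $P$ be a set of $n\ge1$ points in $\mathbb R^d$. Let $H$ be a set of $m$ halfspaces $h=\{y:\langle a_h,y\rangle\le b_h\}$. Put $C=\operatorname{conv}P$ and $Q=\bigcap_{h\in H}h$. We work on a real RAM with $+,-,\times,\div$ and comparisons.

**Theorem.** *A deterministic algorithm decides in $O(d^{O(d)}(n+m))$ time whether $C$ and $Q$ intersect. If they do, it returns a common point. Otherwise it returns a strictly separating hyperplane and, unless $Q$ is empty, a closest pair.*

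The input may be degenerate, and $Q$ may be unbounded.

### Previous work

For inputs in general position, this is the main theorem of Barba and Mulzer [1]. Theirs is the only proof of the deterministic bound that I know. They also report a more involved randomized algorithm of Chan with the same expected running time, based on implicit linear programming (see [4]). The obvious linear program has $n$ variables and $\Theta(n+m)$ constraints, so even the recently announced strongly polynomial bounds for linear programming (see [9]) are superlinear for it.

The algorithm of [1] runs Clarkson's loop [6] on the points only. To shrink the set of halfspaces, it passes to the polar instance in every recursive call. When the two sets intersect, it returns a closest pair of their polars. Its analysis must therefore track the position of the origin, develop polarity for such instances (building on [2]), and bound primal and polar rounds separately.

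### What is new

The new observation is that **after a small regularization, one set of at most $2d+1$ points and halfspaces measures all progress in Clarkson's loop**, whether or not $C$ and $Q$ meet (Lemma 2). This follows in a few lines from the optimality conditions and replaces the whole primal–polar argument.

| | Barba and Mulzer | This paper |
|---|---|---|
| Recursion | alternates between primal and polar | on subsets of $P\cup H$ |
| Main loop | two cases, two progress arguments | one case |
| Auxiliary statements | 13 (arXiv version) | 4 lemmas, including the base case and nets |
| Algorithms used without proof | linear programming, LP-type solver, $\varepsilon$-nets | solving linear equations |
| General position | assumed | not needed |

The price is one symbolic parameter, handled in Section 5. I claim no improvement in running time, and the constants are not optimized.

The other ingredients are known, and I prove what I use of them:

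- The loop is Clarkson's [6]. Chazelle and Matoušek [5] derandomized it, and the block-by-block net construction in Lemma 4 is Chan's [3].
- Adding points lowers our optimal value, while adding halfspaces raises it. That Clarkson's loop needs no monotone objective is the insight behind the violator spaces of Gärtner, Matoušek, Rüst and Škovroň [7].
- Adding a vanishing quadratic term is Tikhonov regularization. For its use in linear programming, see Mangasarian and Meyer [10] and, with a symbolic parameter, Gärtner and Schurr [8].

### Textbook facts

We use four standard facts [11, 12].

- **Farkas.** A point $y$ of a polyhedron $\{y:\langle a_i,y\rangle\le b_i\ \forall i\}$ maximizes $\langle c,\cdot\rangle$ on it if and only if $c$ is a nonnegative combination of those $a_i$ whose inequalities are tight at $y$.
- **Carathéodory.** A convex combination of points is a convex combination of an affinely independent subset. A nonnegative combination of vectors is a nonnegative combination of a linearly independent subset.
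- **Helly.** If finitely many halfspaces in $\mathbb R^d$ have empty intersection, then so do some $d+1$ or fewer of them.
- **Minimal faces.** A minimal nonempty face of a polyhedron in $\mathbb R^k$ is the solution set of at most $k$ of the defining inequalities, turned into equations.

## 2. The optimum and its violators

Call the members of $P\cup H$ *objects*. An *instance* is a set $S$ of objects containing at least one point. Let $C(S)$ be the convex hull of its points. Let $Q(S)$ be the intersection of its halfspaces, or $\mathbb R^d$ if it has none. The instance is *feasible* if $Q(S)\ne\emptyset$.

Until Section 5, fix a real number $\delta>0$ and put
$$f(x,y)=\|x-y\|^2+\delta\|x\|^2 .$$
This is a positive definite quadratic form on $\mathbb R^{2d}$. So for feasible $S$ it has a **unique** minimizer on $C(S)\times Q(S)$, which we call $\operatorname{opt}(S)$. At a pair $z=(x,y)$ we have
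$$\tfrac12\nabla f(z)=(g,\;y-x),\qquad\text{where } g=(1+\delta)x-y .$$

We say that:

- a point $p$ *violates* $z$ if $\langle g,p-x\rangle<0$;
- a halfspace $h$ *violates* $z$ if $y\notin h$;
- an instance $S$ *supports* $z$ if $x\in C(S)$ and $x-y$ is a nonnegative combination (possibly empty) of the normals $a_h$ of those $h\in S$ with $y\in\partial h$.

If $S$ supports $z$, then so does every superset of $S$.

**Lemma 1.** *We have $z=\operatorname{opt}(S)$ if and only if $S$ supports $z$ and no object of $S$ violates $z$.*

*Proof.* Both sides imply $z\in C(S)\times Q(S)$, so assume this. By convexity, $z$ is optimal if and only if $\langle\nabla f(z),z'-z\rangle\ge0$ for all $z'\in C(S)\times Q(S)$. Since the domain is a product, this splits into two conditions:
$$\langle g,x'-x\rangle\ge0\quad\text{for all }x'\in C(S),\qquad \langle x-y,y'-y\rangle\le0\quad\text{for all }y'\in Q(S).$$
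The first says that no point of $S$ violates $z$. By Farkas, the second says that $S$ supports $z$. ∎

**Lemma 2.** *Every instance $S$ has a subset $B$ of at most $2d+1$ objects with the following property. If $R\subseteq S$ is a feasible instance and some object of $S$ violates $\operatorname{opt}(R)$, then some object of $B$ violates $\operatorname{opt}(R)$.*

*Proof.* If $S$ is infeasible, Helly gives at most $d+1$ halfspaces of $S$ with empty intersection. Every pair is violated by one of them, so take these as $B$.

If $S$ is feasible, it supports $\operatorname{opt}(S)$. By Carathéodory, so does a subset $B$ with at most $d+1$ points and at most $d$ halfspaces. Suppose no object of $B$ violates $\operatorname{opt}(R)$. Then $R\cup B$ supports both $\operatorname{opt}(R)$ and $\operatorname{opt}(S)$, and contains no violator of either. Lemma 1 gives
$$\operatorname{opt}(R)=\operatorname{opt}(R\cup B)=\operatorname{opt}(S),$$
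so no object of $S$ violates $\operatorname{opt}(R)$. ∎

## 3. Two subroutines

Put
$$k=2d+2\ge4,\qquad \varepsilon=\frac1{2k^2},\qquad s=k^9 .$$

**Lemma 3 (small instances).** *Given an instance $S$ with $|S|\le s$, one can compute $\operatorname{opt}(S)$, or find that $S$ is infeasible, in $d^{O(d)}$ time.*

*Proof.* Call an instance $B$ a *basis* if its points are affinely independent and its normals are linearly independent. A basis has at most $2d+1$ objects. Let $z_B$ be the minimizer of $f$ on the nonempty flat
$$F_B=\operatorname{aff}(B\cap P)\times\bigcap_{h\in B\cap H}\partial h .$$
For each of the $s^{O(d)}$ bases $B\subseteq S$, compute $z_B$ by solving a linear system. Keep it if it lies in $C(B)\times Q(S)$, which we test using barycentric coordinates and the inequalities of $S$. Return the kept pair with the least value of $f$, or "infeasible" if none is kept.

Every kept pair lies in $C(S)\times Q(S)$. So it suffices to show that $z=(x,y)=\operatorname{opt}(S)$ is kept when $S$ is feasible. Let $B$ be a minimal subset of $S$ that supports $z$. By Carathéodory it is a basis. By minimality, $z\in F_B$ and $x$ is an average of the points of $B$ with positive weights.

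The numbers $\langle g,p-x\rangle$ for $p\in B\cap P$ are nonnegative and have weighted average $0$, so they all vanish. Also, $y-x$ lies in the span of the normals of $B$. Hence $\nabla f(z)$ is orthogonal to $F_B$. So $z=z_B$, and this pair is kept. ∎

**Lemma 4 (nets).** *Given an instance $S$ with $|S|>s$, one can compute in $d^{O(d)}|S|$ time an instance $N\subseteq S$ with $|N|\le\varepsilon|S|$, such that every pair with no violator in $N$ has at most $\varepsilon|S|$ violators in $S$.*

*Proof.* Encode the objects as vectors in $\mathbb R^k$ by $\hat p=(p,1,0,0)$ and $\hat h=(0,0,a_h,b_h)$. An object $e$ violates $(x,y)$ exactly when $\langle w,\hat e\rangle<0$ for $w=(g,-\langle g,x\rangle,-y,1)$.

Split $S$ arbitrarily into blocks $G$ with $s\le|G|<2s$. The *trace* of $w\in\mathbb R^k$ on a block $G$ is $T=\{e\in G:\langle w,\hat e\rangle<0\}$. We first list all traces on $G$. The polyhedron
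$$\{u\in\mathbb R^k:\ \langle u,\hat e\rangle\le-1\text{ for }e\in T,\quad \langle u,\hat e\rangle\ge0\text{ for }e\in G\setminus T\}$$
contains a multiple of $w$, so it has a minimal nonempty face. All points of that face have trace $T$. We therefore obtain every trace by trying each system of at most $k$ equations of the form $\langle u,\hat e\rangle=-1$ or $\langle u,\hat e\rangle=0$ with $e\in G$, and recording the trace of one solution, if there is one. There are at most $(4s)^k\le k^{10k}$ such systems.

Call a trace *heavy* if it has more than $\varepsilon|G|$ objects. Repeatedly choose an object of $G$ that lies in the most heavy traces not yet hit. By averaging, each choice hits at least an $\varepsilon$ fraction of them. After at most $10k^4$ choices all are hit, because
$$k^{10k}(1-\varepsilon)^{10k^4}\le\bigl(k^2\exp(-k)\bigr)^{5k}<1 .$$
This takes $d^{O(d)}$ time per block.

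Let $N$ consist of the objects chosen in all blocks, together with one point of $S$. Each block has $\varepsilon|G|\ge k^7/2\ge10k^4+1$, so $|N|\le\varepsilon|S|$. If a pair has no violator in $N$, then its violators in each block form a trace that is not heavy. Summing over the blocks gives at most $\varepsilon|S|$ violators. ∎

## 4. The algorithm

> **Solve**$(S)$
>
> 1. If $|S|\le s$, apply Lemma 3. Return $\operatorname{opt}(S)$ if $S$ is feasible. Otherwise halt the whole computation and report $Q=\emptyset$.
> 2. Set $R\leftarrow N$, the net from Lemma 4.
> 3. Repeat:
>    - set $z\leftarrow$ **Solve**$(R)$;
>    - let $V$ be the set of objects of $S$ that violate $z$;
>    - if $V=\emptyset$, return $z$; otherwise set $R\leftarrow R\cup V$.

**Correctness.** A report that $Q=\emptyset$ is correct, because $Q\subseteq Q(S)$. We show by induction on $|S|$ that Solve$(S)$ either makes this report or returns $\operatorname{opt}(S)$. Let $|S|>s$, and let $B$ be as in Lemma 2. We claim that at the start of round $i$,
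$$|R|\le i\,\varepsilon|S|\qquad\text{and}\qquad|R\cap B|\ge i-1. \tag{1}$$

This holds for $i=1$. If it holds for $i$, then $i\le|B|+1\le k$, so $|R|\le|S|/(2k)$. By induction, the recursive call either halts with the report or returns $z=\operatorname{opt}(R)$. In the latter case, Lemma 1 shows that $R$ supports $z$ and $V\cap R=\emptyset$.

If $V=\emptyset$, then $z=\operatorname{opt}(S)$ by Lemma 1. Otherwise $|V|\le\varepsilon|S|$ by Lemma 4, since $N\subseteq R$, and $V$ contains an object of $B$ by Lemma 2. So (1) holds for $i+1$. In particular, the loop ends within $k$ rounds.

**Running time.** A call on $S$ makes at most $k$ recursive calls, each on at most $|S|/(2k)$ objects. So the total size of the instances at least halves from each level of the recursion to the next. Apart from its recursive calls, a call on $S$ takes $d^{O(d)}|S|$ time. Hence Solve$(P\cup H)$ takes $O(d^{O(d)}(n+m))$ time.

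## 5. Letting $\delta$ tend to zero

We now run Solve$(P\cup H)$ with $\delta$ as a symbol.

The nets and the flats $F_B$ do not depend on $\delta$, and every pair that the algorithm handles is $z_B$ for some basis $B$. In affine coordinates on $F_B$, the pair $z_B$ solves a square linear system of order at most $2d$. The entries of this system are affine in $\delta$, and it is nonsingular for every $\delta>0$ because $f$ is positive definite. Cramer's rule gives the coordinates of $z_B$ as quotients of polynomials in $\delta$ of degree at most $2d$, with a common denominator. Expanding the determinants naively takes $d^{O(d)}$ time.

Only three kinds of test involve $\delta$: the sign of a barycentric coordinate, a violation test, and a comparison of $f(z_B)$ with $f(z_{B'})$. Each asks for the sign of a rational function of $\delta$ of degree $O(d)$. The input gives rise to finitely many such functions, so each of them has constant sign on some common interval $(0,\delta_0)$. That sign is zero if the numerator is the zero polynomial. Otherwise it is read off from the lowest nonzero coefficients of the numerator and denominator.

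Thus the algorithm takes the same steps for every $\delta\in(0,\delta_0)$. We can carry them out without knowing $\delta_0$, at a cost of $d^{O(d)}$ per step, so the time bound is unchanged.

If the algorithm reports $Q=\emptyset$, the sets are disjoint, and we return the hyperplane $\{x:x_1=1+\max_{p\in P}p_1\}$. Otherwise we obtain rational functions $(x(\delta),y(\delta))$ that minimize $f$ on $C\times Q$ for every $\delta\in(0,\delta_0)$. In particular,
$$\|x(\delta)-y(\delta)\|^2\le\|x'-y'\|^2+\delta\|x'\|^2\qquad\text{for all }(x',y')\in C\times Q. \tag{2}$$

As $\delta\to0$, the point $x(\delta)\in C$ stays bounded, and by (2) so does $y(\delta)$. Being rational functions, they have a limit $(x^*,y^*)$, which we compute by cancelling common powers of $\delta$ and setting $\delta=0$. The limit lies in the closed set $C\times Q$, and by (2) it is a closest pair.

If $x^*=y^*$, we return this common point. Otherwise put $v=x^*-y^*$. Since $x^*$ is the point of $C$ nearest to $y^*$, and $y^*$ is the point of $Q$ nearest to $x^*$,
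$$\langle v,x'\rangle\ \ge\ \langle v,x^*\rangle\ >\ \langle v,y^*\rangle\ \ge\ \langle v,y'\rangle\qquad\text{for all }x'\in C,\ y'\in Q .$$
So the perpendicular bisector of $x^*$ and $y^*$ strictly separates $C$ from $Q$. This proves the theorem. ∎

**Remark.** The regularization is what makes Lemma 2 true. Let $Q$ be a regular $m$-gon in the interior of a triangle $C$, and take $\delta=0$. If we delete any one halfplane $h$, there is a minimizer $x=y$ just outside $h$ whose only violator is $h$. With arbitrary tie-breaking, the set $B$ would therefore have to contain all of $H$.
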